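\documentclass[envcountsame,runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\minhom{Min-Cost-Hom}
\newcommand\minsol{Min-Sol}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\renewcommand\phi\varphi
\renewcommand\epsilon\varepsilon
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\gain{gain}
\DeclareMathOperator*\argmin{arg\,min}

\title{\minsol\ in the Plane: Three Elements and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Uppman [ICALP'13] showed that every \minsol\ problem on a three-element domain is
in PO or NP-hard. We prove that all the hard problems are already NP-hard on planar
instances. The same holds for every three-element \minhom\ language that has an
injective finite valuation. Although Uppman's dichotomy is known to extend to all
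finite domains, the planar statement does not, and no other effective criterion can
replace it. We construct one fixed finite set $\Gamma$ of binary relations for which,
unless P${}={}$NP, it is undecidable whether a given injective valuation $\nu$ makes
planar \minsol$(\Gamma,\nu)$ tractable.
\end{abstract}

\section{Introduction}
In the \emph{minimum solution problem} (\minsol) every element of a finite domain
has its own cost, and we look for a cheapest solution to a constraint satisfaction
problem (CSP) with weighted variables. Allowing several cost functions gives the
\emph{minimum cost homomorphism problem} (\minhom). Both are special cases of the
\emph{valued} CSP (VCSP).

Uppman classified \minsol~\cite{uppman13}, and later \minhom~\cite{uppman14}, on
three-element domains. Thapper and \v{Z}ivn\'y~\cite{tz17} classified \minsol\ on
all finite domains, and a dichotomy is now known for every finite-domain
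VCSP~\cite{bulatov,kkr,ko,zhuk}. These results say little about which
\emph{instances} are hard. Their gadgets come from linear programming duality, which
gives no control over the underlying graph.

The graph can matter. Not-All-Equal-SAT, for example, is tractable on planar
instances~\cite{moret}. Planar Boolean CSPs were classified in~\cite{dk,kazda}. The
work closest to ours is by Fulla and \v{Z}ivn\'y~\cite{fz}, who proved that an NP-hard
VCSP stays NP-hard in the plane in two cases: when the language is Boolean and not
self-complementary, and when it contains all $\{0,1\}$-valued unary functions. They
also identify the use of duality as an obstacle to transferring proofs to the plane.
Neither case covers three-element \minsol, where a single valuation is given and no
unary relation need be available.

\bigskip
\noindent{\bf Methods and Results.}
We show that the three-element dichotomy holds with planar NP-hardness in place of
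NP-hardness (Theorem~\ref{thm:three}). The proof avoids duality. It is organised
around the values that a planar gadget can make uniquely optimal without making any
other value infeasible. As in~\cite{fz,kz,takhanov}, relations of large arity are
analysed through the binary relations that they define.

In view of~\cite{tz17} one would expect the same statement on every finite domain.
We disprove this, and show that on a suitable fixed domain the planar boundary is
undecidable (Theorem~\ref{thm:undec}). Undecidability results for planar
\emph{counting} problems have recently been derived from quantum groups and word
problems~\cite{cmy,counting}. Our construction is different. It builds the runs of a
cellular automaton into the cases where Euler's inequality $|E|\le 3|V|-6$ is tight.

Section~\ref{s:prelim} fixes notation and lists the results that we use, and
Sect.~\ref{s:contrib} states ours. Proofs follow in Sects.~\ref{s:dom}
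and~\ref{s:undec}. The case analysis that completes the three-element theorem is in
the appendix.

\section{Preliminaries}\label{s:prelim}
A \emph{language} $(\Gamma,\Delta)$ on a finite domain $D$ consists of a finite set
$\Gamma$ of relations and a finite set $\Delta$ of \emph{valuations}
$D\to\Q_{\ge0}\cup\{\infty\}$. The problem \minhom$(\Gamma,\Delta)$ asks for a
solution of least measure, in the following sense.
\begin{description}
\item[Instance:] Variables $V$, constraints $(s,R)$ with $R\in\Gamma$ and $s$ a tuple
of variables, and weights $w:V\times\Delta\to\Q_{\ge0}$.
\item[Solution:] A map $\phi:V\to D$ with $\phi(s)\in R$ for all constraints $(s,R)$.
\item[Measure:] $\sum_{v\in V}\sum_{g\in\Delta}w(v,g)\,g(\phi(v))$, where
$0\cdot\infty=0$.
\end{description}
For injective $\nu:D\to\Q_{\ge0}$ we write \minsol$(\Gamma,\nu)$ for
\minhom$(\Gamma,\{\nu\})$. A VCSP instance is a nonnegatively weighted sum of
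\emph{cost functions} $D^k\to\Q\cup\{\infty\}$. We identify relations with
$\{0,\infty\}$-valued cost functions. The set on which $f$ is finite is $\dom f$, and
$f$ is \emph{finite} if $\dom f=D^k$. Projections of relations are written $\pr$.
NP-hardness refers to polynomial-time Turing reductions.

\bigskip
\noindent{\bf Planar Instances and Planar Expressive Power.}
The \emph{incidence graph} of an instance has a vertex for each variable and each
constraint, and an edge for each position of each scope. Following~\cite{dk,fz}, the
instance is \emph{planar} if this graph has a plane drawing in which the edges at
every constraint appear in the order of its scope. Our results remain true without
the condition on the order: it only strengthens the hardness results, and it is void
for binary relations.

Let $\Pi$ be the \emph{planar weighted relational clone}~\cite{fz} generated by
$\Gamma\cup\Delta$. It is the least set of cost functions that contains
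$\Gamma\cup\Delta$ and is closed under positive scaling, addition of constants,
$\dom$, $\argmin$, and planar expression. The last operation takes an instance drawn
in a disc and minimises over the variables that are not on the boundary. In
particular $\Pi$ is closed under
\begin{itemize}
\item adding a unary member of $\Pi$ at a coordinate, minimising over a coordinate,
and composing a coordinate with a binary member of $\Pi$,
\item converses and sums of binary functions, and stars $\min_x\sum_i f_i(y_i,x)$,
\item minimising a planar instance over all variables but one.
\end{itemize}
The planar VCSP over any finite subset of $\Pi$ reduces to planar
\minhom$(\Gamma,\Delta)$~\cite{fz}.\footnote{In~\cite{fz}, $\dom g$ is obtained with
weight zero. With our convention a sufficiently small positive weight does the same.}

\bigskip
\noindent{\bf Known Classifications.}
An operation is a \emph{polymorphism} of a set of relations if, applied
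component-wise, it preserves each of them. A binary \emph{fractional polymorphism}
of $(\Gamma,\Delta)$ is a probability distribution on binary polymorphisms $f$ of
$\Gamma$ with $\mathbb E\,g(f(x,y))\le\frac12(g(x)+g(y))$ for all $g\in\Delta$ and
$x,y\in D$. A \emph{pair} is a two-element subset of $D$. An operation $m$ is
\emph{arithmetical} on a pair if $m(x,y,y)=m(x,y,x)=m(y,y,x)=x$ holds on it.

\begin{theorem}[\cite{ccjk,fz,kz}]\label{thm:fz}
Let $\Lambda$ be a set of cost functions on a finite domain that contains all
$\{0,1\}$-valued unary functions. Suppose that no finite subset of $\Lambda$ has an
NP-hard planar VCSP\@. Then the VCSP over every finite subset of $\Lambda$ is in PO\@.
If the domain has two elements, then moreover either all relations in $\Lambda$ are
conjunctions of unary relations and $\le$, or all are conjunctions of unary
relations, $=$ and $\ne$.
\end{theorem}

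\begin{theorem}\label{thm:easy}
\minhom$(\Gamma,\Delta)$ is in PO in each of the following cases.
\begin{enumerate}
\item \cite{ktz} The language has a binary fractional polymorphism whose support
consists of idempotent operations and includes a semilattice operation.
\item \cite{takhanov,uppman13} $\Gamma$ contains all unary relations, CSP$(\Gamma)$ is
in P, and there are polymorphisms $f_1,f_2,m$ with the following property. On each
pair, either $f_1$ and $f_2$ are different commutative operations, or they are
projections and $m$ is arithmetical.
\end{enumerate}
\end{theorem}

\section{Contributions}\label{s:contrib}

\subsection{\minsol\ on the Three-element Domain}
\begin{theorem}\label{thm:three}
Let $(\Gamma,\Delta)$ be a language on at most three elements such that $\Delta$
contains a finite injective valuation $\nu$. Then \minhom$(\Gamma,\Delta)$ is in PO,
or it is NP-hard on planar instances. In particular, every NP-hard three-element
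\minsol\ problem is NP-hard on planar instances.
\end{theorem}
Uppman's list of tractable languages~\cite{uppman13} is therefore also the complete
list for planar three-element \minsol. Injectivity cannot be dropped. The
not-all-equal relation on $\{a,b\}$, with $\nu(a)=\nu(b)<\nu(c)$, gives a problem
that is NP-hard in general and tractable in the plane~\cite{moret}.

A minor-closed class of graphs either contains all planar graphs or has bounded
treewidth~\cite{rs}. In the second case dynamic programming applies, so the theorem
settles all minor-closed restrictions at once.
\begin{corollary}
Let $(\Gamma,\Delta)$ be as in Theorem~\ref{thm:three} with
\minhom$(\Gamma,\Delta)$ NP-hard, and let $\mathcal G$ be a minor-closed class. On
instances with incidence graph in $\mathcal G$ the problem is in PO if $\mathcal G$
has bounded treewidth, and NP-hard otherwise.
\end{corollary}

The proof of Theorem~\ref{thm:three} is based on the following notions.
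\begin{definition}
A set $B\subseteq D$ is \emph{definable} if $B\in\Pi$. An element $p$ is
\emph{exposed} in $B$ if it is the unique minimiser of some unary $g\in\Pi$ with
$\dom g=B$. Let $E(B)$ be the set of such elements, and let $E=E(D)$. A definable pair
$B$ is \emph{soft} if $E(B)=B$, and \emph{symmetric} if the relation $\ne$ on $B$
belongs to $\Pi$.
\end{definition}
An exposed element forms a definable singleton, and the $\nu$-least element of a
definable set is exposed in it. The next result, proved in Sect.~\ref{s:dom}, covers
the case in which the elements that are not exposed can be discarded.
\begin{proposition}\label{prop:dom}
Theorem~\ref{thm:three} holds if $E$ is definable and $E\ne D$.
\end{proposition}
The other cases are treated in Appendix~\ref{s:three}.

\subsection{Larger Domains}
\begin{theorem}\label{thm:undec}
There are a finite set $\Gamma$ of binary relations on a finite domain, a computable
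sequence $\nu_1,\nu_2,\dots$ of injective valuations, and an undecidable set $K$ of
positive integers such that the following holds.
\begin{enumerate}
\item \minsol$(\Gamma,\nu_m)$ is NP-hard for every $m$.
\item If $m\in K$, then \minsol$(\Gamma,\nu_m)$ is NP-hard on planar instances.
\item If $m\notin K$, then \minsol$(\Gamma,\nu_m)$ is in PO on planar instances.
\end{enumerate}
\end{theorem}
The proof is given in Sect.~\ref{s:undec}. Unless P${}={}$NP, it follows that
Theorem~\ref{thm:three} fails on large domains, and that planar tractability of
\minsol\ is undecidable even when only the valuation varies. For unrestricted
instances the boundary is decidable~\cite{tz17}.

\section{Proof of Proposition~\ref{prop:dom}}\label{s:dom}
In this section and in the appendix, $(\Gamma,\Delta)$ is as in
Theorem~\ref{thm:three} and we \emph{assume that its planar problem is not NP-hard}.
We must solve all instances in polynomial time. We begin with three lemmas that are
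used in every case.

All finite unary functions on a soft pair lie in $\Pi$, so Theorem~\ref{thm:fz}
applies to the members of $\Pi$ on that pair. The relations of $\Pi$ on a symmetric
soft pair are thus conjunctions of unary relations, $=$ and $\ne$. On any other soft
pair they are conjunctions of unary relations and $\le$. Note also that a bijection
in $\Pi$ carries a symmetric pair to a symmetric pair.

\begin{lemma}\label{lem:pairs}
Let $B_i=\{p_i,q_i\}$, $i=1,2,3$, be soft pairs.
\begin{enumerate}
\item Suppose that a relation $S\in\Pi$ contains $(p_1,q_2)$ and $(q_1,p_2)$ but not
$(p_1,p_2)$. Then the bijection $\{(p_1,q_2),(q_1,p_2)\}$ is in $\Pi$. If $B_1$ or
$B_2$ is symmetric, then $(q_1,q_2)\notin S$.
\item A relation in $\Pi$ that contains $(q_1,p_2,p_3)$, $(p_1,q_2,p_3)$ and
$(p_1,p_2,q_3)$ also contains $(p_1,p_2,p_3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Restrict $S$ to $B_1\times B_2$, charge $1$ for each of $q_1,q_2$, and take
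$\argmin$. This gives the bijection. It transports the restriction of $S$ to a binary
relation on $B_1$, which cannot have exactly three tuples if $B_1$ is symmetric.

2. Suppose not. Pin one coordinate at a time to $p_i$ and apply part~1. The three
resulting bijections compose to $\ne$ on $B_1$, so $B_1$ is symmetric. They also
transport our relation to one on $B_1$ that is not determined by its binary
projections. This is impossible. \qed
\end{proof}

\begin{lemma}\label{lem:lists}
Instances in which every variable is restricted to a definable singleton or a soft
pair can be solved in polynomial time.
\end{lemma}
\begin{proof}
Take the disjoint union of these sets as a new domain. Let $\Lambda$ consist of all
finite unary functions on it and all restrictions of relations in $\Gamma$ to
products of the sets. In a satisfiable instance over $\Lambda$, a variable that
occurs in a relation is confined to one of the sets, and there its unary cost belongs
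to $\Pi$. Planar instances over $\Lambda$ thus reduce to planar instances over $\Pi$,
and Theorem~\ref{thm:fz} applies. \qed
\end{proof}

\begin{lemma}\label{lem:exposed}
Let $J$ be a planar instance over $\Pi$ with finite optimum, and let $B_v$ be the set
of values that $v$ takes in assignments of finite cost. Then $J$ has an optimal
solution $\psi$ with $\psi(v)\in E(B_v)$ for every $v$.
\end{lemma}
\begin{proof}
Number the variables and add $\sum_i\epsilon^i\nu(v_i)$ for a small $\epsilon>0$. As
$\nu$ is injective, the new instance has a unique optimum $\psi$, and $\psi$ is
optimal for $J$. Minimising over all variables but $v$ gives a function that exposes
$\psi(v)$ in $B_v$. \qed
\end{proof}

\noindent{\bf Preprocessing.}
Let $I$ be an arbitrary instance of \minhom$(\Gamma,\Delta)$. We maintain a definable
set $D_v$ for every variable $v$, initially the set where the unary cost $c_v$ of $v$
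is finite. Let $R_C$ be the relation of the constraint $C$ restricted to these sets.
A \emph{walk} moves from variable to variable. Each move enters a constraint $C$ at a
position $i$ and leaves it at a position $j\ne i$. The relation of the walk is the
composition of the corresponding relations $\pr_{i,j}R_C$. We shrink the sets $D_v$
until
\begin{itemize}
\item the unary projections of each $R_C$ are the sets $D_v$ of its variables, and
\item the relation of every closed walk at $v$ contains $(p,p)$ for all $p\in D_v$.
\end{itemize}
No solution of finite measure is lost. The sets stay definable, because a cycle is
planar. There are boundedly many binary relations on $D$, so the relations of all
walks can be found by graph search, and the procedure takes polynomial time. We
assume from now on that it has been carried out and that no $D_v$ is empty.

\bigskip
\noindent{\bf Discarding Values.}
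Let $E\ne D$ be definable. Each $E(D_v)$ is then a definable singleton or a soft
pair. Let $\phi$ be a solution of finite measure. By Lemma~\ref{lem:lists} it is
enough to find a solution that is at least as good and uses exposed values only.

If $\phi(v)\in E(D_v)$, let $L_v=\{\phi(v)\}$, and choose $g_v\in\Pi$ with
$\dom g_v=D_v$ that is zero at $\phi(v)$ and positive elsewhere. Otherwise let
$L_v=E(D_v)$ and let $g_v$ be the relation $D_v$. If $|L_v|=2$, then $D_v=D$,
$L_v=E$, and $\phi(v)$ is the unique element $r$ of $D\setminus E$. For a constraint
$C$ with scope $(v_1,\dots,v_k)$ put $Q_C=R_C\cap\prod_lL_{v_l}$ and
\[
f_{C,i,j}(p,q)=\min\Bigl\{\sum_l g_{v_l}(t_l):t\in R_C,\ t_i=p,\ t_j=q\Bigr\}.
\]
Both belong to $\Pi$. If $p$ and $q$ are exposed and $f_{C,i,j}(p,q)=0$, then
$(p,q)\in\pr_{i,j}Q_C$. To see this, apply Lemma~\ref{lem:exposed} to the single
constraint $R_C$ on $k$ distinct variables, together with the $g_{v_l}$ and two
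functions exposing $p$ and $q$.

Apart from constant coordinates, $Q_C$ is a relation on the soft pair $E$. If
$k\ge2$ it is therefore determined by its binary projections, and if $k=1$ it equals
$L_{v_1}$. Hence every solution of the binary instance $I'$ with lists $L_v$ and
constraints $\pr_{i,j}Q_C$ is a solution of $I$. A \emph{realisation} of a walk gives
list values to its successive visits so that each move satisfies its constraint in
$I'$. We claim the following.
\begin{quote}
$(*)$ Every walk from $v$ has a realisation whose first value $p$ satisfies
$c_v(p)\le c_v(\phi(v))$. Every closed walk has a realisation whose first and last
values agree.
\end{quote}
Indeed, form a path or a cycle with one new variable for each visit, and put the
functions $g_v$ and $f_{C,i,j}$ on it. By the preprocessing, the sets $B_v$ of this
planar instance are the $D_v$. The values of $\phi$ give it cost zero. Now add
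$\epsilon c_v$ at the first variable and apply Lemma~\ref{lem:exposed}.

Say that $v$ is \emph{forced} to $p$ if all realisations of some walk from $v$,
possibly the empty walk, start with $p$. Two such walks can be joined at $v$, so $p$
is unique by $(*)$. We also have $c_v(p)\le c_v(\phi(v))$. In a constraint between $v$
and $u$, some value of $u$ is compatible with $p$. If only one value is, then $u$ is
forced to it. So giving all forced variables their values satisfies every constraint
that involves one of them.

The other variables have list $E=\{p,q\}$ and $\phi$-value $r$. The nontrivial
constraints between them are $\le$, $=$ and $\ne$. Consider a connected component of
these constraints, and let $g$ be the sum of its functions $c_v$.
\begin{itemize}
\item If there is no constraint $\ne$, both constant assignments are solutions. Since
$r$ is not exposed, $\min(g(p),g(q))\le g(r)$.
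\item Otherwise $E$ is symmetric and all constraints are $=$ or $\ne$. By $(*)$ the
component has two complementary solutions, of total cost $g(p)+g(q)$. Let $f$ be the
function $f_{C,i,j}$ of one constraint $\ne$. Then $f(r,r)=0$, and the only zeros of
$f$ in $E^2$ are $(p,q)$ and $(q,p)$. Lemma~\ref{lem:exposed}, applied to
$f(x,y)+\epsilon g(x)+\epsilon g(y)$, gives $g(p)+g(q)\le2g(r)$.
\end{itemize}
In both cases the component has a solution that costs no more than $\phi$. This
proves the proposition.

\section{Proof of Theorem~\ref{thm:undec}}\label{s:undec}
Each connected piece of an instance will have two options. It can solve a bipartite
vertex cover problem, or it can give a special value $*$ to all its variables. The
problem is easy exactly as long as the second option never pays off.

\subsection{The Language}
Let $\Sigma$ be a finite alphabet with a symbol $1$ and a subset of \emph{running}
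symbols, and let $F:(\Sigma\cup\{\bot\})^2\to\Sigma$. The cellular automaton $F$ maps
a word $x_1\dots x_n$ to $F(\bot,x_1)F(x_1,x_2)\dots F(x_n,\bot)$. Let $K$ be the set
of those $n$ for which the word $1^n$ leads, after one or more steps, to a word with
no running symbol. We fix $F$ so that $K$ is undecidable. The usual simulation of a
universal Turing machine achieves this: two steps of $F$ simulate one step of the
machine, and a symbol is running if it carries a head that has not halted.

\bigskip
\noindent{\bf Labels.}
A \emph{label} is either \emph{blank} or a triple $(\lambda,\rho,\pi)$. Here
$\lambda,\rho\in\Sigma\cup\{\bot\}$, and the \emph{phase} $\pi$ is one of
\textsf{input}, \textsf{start}, \textsf{run} and \textsf{last}. The \emph{value} of
the triple is $1$ in the first two phases and $F(\lambda,\rho)$ in the other two. We
allow the phase \textsf{last} only if the value is not running. The phase
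\textsf{input} may be \emph{followed} by \textsf{input} or \textsf{start}. The phases
\textsf{start} and \textsf{run} may be followed by \textsf{run} or \textsf{last}.

\bigskip
\noindent{\bf Sorts.}
The six \emph{directions} of the triangular lattice are, in cyclic order,
\[
(1,0),\ (1,1),\ (0,1),\ (-1,0),\ (-1,-1),\ (0,-1).
\]
Two of them differ by a direction modulo $5$ only if they are consecutive. There are
$62$ \emph{names}: the elements of $\Z_5^2$, and $37$ extra names. A \emph{sort} $u$
consists of a name $n_u$, a set $N_u$ of other names, and a label. If the label is not
blank, we require that $n_u\in\Z_5^2$ and that $N_u$ consists of the six names
$n_u+d$, $d$ a direction.

Sorts $u,u'$ are \emph{adjacent} if $n_{u'}\in N_u$ and $n_u\in N_{u'}$ and, in case
both names lie in $\Z_5^2$, the difference $d=n_{u'}-n_u$ is a direction. In addition
the following rules must hold whenever $u$ has a label $(\lambda,\rho,\pi)$ with value
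$x$, and likewise with $u$ and $u'$ exchanged.
\begin{description}
\item[R1] If $d=(1,0)$ and $\rho\ne\bot$, then $u'$ has a label
$(\lambda',\rho',\pi)$ with $\lambda'\ne\bot$.
\item[R2] If $d=(0,1)$ and $\pi\ne\textsf{last}$, then $u'$ has a label
$(\lambda',x,\pi')$, where $\pi'$ may follow $\pi$, and $\lambda'=\bot$ if and only if
$\lambda=\bot$.
\item[R3] If $d=(1,1)$ and $\pi\ne\textsf{last}$, then $u'$ has a label
$(x,\rho',\pi')$, where $\rho'=\bot$ if and only if $\rho=\bot$.
\end{description}
A \emph{sorted graph} is a simple graph whose vertices have sorts, in such a way that
adjacent vertices have adjacent sorts. We use the notation for sorts also for
vertices. The edges from $v$ to vertices named $n$ form the \emph{port} $(v,n)$.

\bigskip
\noindent{\bf Relations and Valuations.}
The domain consists of the elements $(u,S)$, where $u$ is a sort and
$S\subseteq N_u$, and of the \emph{stars} $(u,*)$. The set $\Gamma$ contains the
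relation $R_*$ of all pairs that are not both stars and, for all adjacent $u,u'$,
\[
R_{u,u'}=\{((u,S),(u',S')):n_{u'}\in S\text{ or }n_u\in S'\}\cup\{((u,*),(u',*))\}.
\]

Fix $m\ge1$. A sort in phase \textsf{input} or \textsf{start} has \emph{gain} $-2$ if
$\lambda\ne\bot$. If $\lambda=\bot$, its gain is $2m-1$ in phase \textsf{input} and
$2m-m^2$ in phase \textsf{start}. All other sorts have gain $0$. Put
$\kappa_u=3-\gain(u)/(56m^2)$. Assign distinct numbers
$a_{nn'}\in\{100,100^2,\dots\}$ to the unordered pairs of names, and define
\[
\nu_m(u,S)=b_u+\sum_{n\in S}(1+2a_{n_un}),\qquad
\nu_m(u,*)=b_u+\kappa_u+\sum_{n\in N_u}a_{n_un}.
\]
Within one sort these values are distinct, as their digits in base $100$ show. We
choose the offsets $b_u\ge0$ far enough apart to make $\nu_m$ injective.

\subsection{The Hard Cases}
Let $G=(V,E)$ be a connected sorted graph in which every port $(v,n)$, $n\in N_v$,
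has exactly one edge. View $G$ as an instance, with unit weights and the relations
$R_{u,u'}$ on the edges. A solution either consists of stars or has none. Write $a_e$
for the number assigned to the names of the ends of $e$. The solution that consists
of stars costs $\sum_v(b_v+\kappa_v)+2\sum_ea_e$. The best other solution costs
$\sum_vb_v+|E|+2\sum_ea_e$. So the stars are strictly better if
\begin{equation}\label{eq:violation}
\sum_{v\in V}\kappa_v<|E|.
\end{equation}
Such a $G$ yields a reduction from maximum independent set. Attach a copy of $G$, at
one variable, to each vertex of the given graph, and put $R_*$ on the edges of that
graph. If $G$ is planar, this reduction preserves planarity, and planar independent
set is NP-hard~\cite{gjs}.

For part~1, take $G=K_8$ with blank labels and distinct extra names. Then
\eqref{eq:violation} reads $24<28$.

For part~2, let $m\in K$. Arrange the lattice points $(j,t)$, $0\le j\le t$, in rows
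according to $t$. Rows of length less than $m$ get phase \textsf{input}, and the row
of length $m$ gets phase \textsf{start}. The next rows carry the run of $F$ on $1^m$
in phase \textsf{run}, up to the first word without a running symbol, which gets phase
\textsf{last}. At $(j,t)$ let $\lambda$ and $\rho$ be the values at $(j-1,t-1)$ and
$(j,t-1)$, with $\bot$ for points outside the triangle. All other lattice points are
blank. This finite pattern obeys R1--R3, and its total gain is
\[
\sum_{\ell=1}^m(2m+1-2\ell)+1-m^2=1.
\]
Subdivide the faces of an octahedron into fine triangular lattices. The result is a
plane triangulation $G$ of maximum degree $6$. Place more than $336m^2$ well separated
copies of the pattern deep inside one face. Name the vertices of a lattice region
around them by their coordinates modulo $5$. The remaining vertices are blank, and we
give them extra names greedily so that vertices within distance two have different
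names. Let $N_v$ be the set of names of the neighbours of $v$. Now
$\sum_v\kappa_v<3|V|-6=|E|$, as required.

\subsection{The Tractable Case}
\begin{lemma}\label{lem:density}
Let $m\notin K$ and let $G$ be a planar sorted graph. Let $w$ and $y$ be nonnegative
weights on its vertices and edges such that the edges of each port $(v,n)$ have total
weight at most $w_v$. Then $\sum_ey_e\le\sum_v\kappa_vw_v$.
\end{lemma}

We first deduce part~3. Consider a planar instance. If the relations $R_{u,u'}$ demand
two sorts of one variable, there is no solution. A variable that occurs in none of
them gets the cheapest element, which is not a star. The other variables form a planar
sorted graph. Let $G$ be one of its components.

The star-free solutions on $G$ are the vertex covers of the graph whose vertices are
the ports, in which each edge of $G$ joins its two ports. This graph is bipartite:
order the names, and compare $n_v$ with $n$. A cheapest star-free solution can thus be
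found in polynomial time. The number $a_e$ is the same for all edges of a port. By
duality for bipartite vertex cover there is therefore a vector $y$ as in
Lemma~\ref{lem:density} for which the optimal cost is
\[
\sum_vw_vb_v+\sum_e(1+2a_e)y_e
\le\sum_vw_v\Bigl(b_v+\kappa_v+\sum_{n\in N_v}a_{n_vn}\Bigr).
\]
The right-hand side is the cost of the stars. Hence the best star-free solutions of
the components form an optimal solution, since they also satisfy all constraints
$R_*$.

\begin{proof}[of Lemma~\ref{lem:density}]
We define a \emph{defect} $\delta_v\ge0$ for every vertex and prove
\begin{equation}\label{eq:two}
\sum_v\delta_v\le4\Bigl(3\sum_vw_v-\sum_ey_e\Bigr),\qquad
\sum_v\gain(v)\,w_v\le14m^2\sum_v\delta_v.
\end{equation}
Together these inequalities give the lemma.

\medskip\noindent\emph{Pieces and defects.}
Draw $G$ inside a new triangle that has no edges to $G$. Among the triangles with a
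vertex in their interior, choose one whose interior is minimal. This triangle and its
contents form a \emph{piece}. Delete the contents, and repeat until $G$ is exhausted.
Every vertex and every edge of $G$ is inner in exactly one piece. In a piece, every
triangle other than the boundary bounds a face.

The \emph{own} edges of $v$ are its edges in the piece where it is inner. Call $v$
\emph{closed} if all faces at $v$ in that piece are triangles. Let $\delta_v$ be $w_v$
minus the least weight of an own edge if $v$ is closed, and $\delta_v=w_v$ otherwise.
Call $v$ \emph{good} if it is closed and its own edges lie in different ports, and
\emph{bad} otherwise. A bad vertex has $\delta_v\ge w_v/2$.

Let $v$ be good and not blank. Its neighbours in the piece form a cycle and have
distinct names of the form $n_v+d$. So $v$ has exactly one own edge in each of the six
directions, and neighbours in consecutive directions are adjacent. Each port of $v$
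thus contains an own edge of weight at least $w_v-\delta_v$. It follows that all other
edges at $v$ have total weight at most $6\delta_v$.

\medskip\noindent\emph{The first inequality.}
Fix a piece and a level $\tau\ge0$. Keep the boundary triangle and those inner
vertices and edges whose weight exceeds $\tau$. This is a graph, since $y_e\le w_v$
for both ends $v$ of $e$. Complete it to a simple plane triangulation by adding
$\mu(\tau)$ new edges. A triangulation with $k$ inner vertices has $3k$ inner edges.
So $\int_0^\infty\mu(\tau)\,d\tau=3\sum w_v-\sum y_e$, where the sums run over the
inner vertices and edges of the piece.

At most $4\mu(\tau)$ vertices lie on a face that has a new edge. At any other inner
vertex $v$ of the triangulation, all faces are triangles of the piece, and hence faces
of the piece. Such a $v$ is closed and has kept all its own edges. The levels at which
$v$ is present but does not have this property have measure $\delta_v$. Integrating,
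and summing over the pieces, proves the first inequality in~\eqref{eq:two}.

\medskip\noindent\emph{Faults.}
At level $\tau$, call a vertex \emph{sound} if it is good and not blank and all its
own edges have weight above $\tau$. A \emph{step} follows an own edge of a sound
vertex. It \emph{succeeds} if it ends at a sound vertex that is inner in the same
piece. A successful step can be reversed, so the successful steps in a fixed direction
form an injective partial map. A \emph{fault} at a non-blank vertex $v$ is either $v$
itself, if $w_v>\tau$ and $v$ is not sound, or a failed step that ends at $v$.

The number of faults at $v$ has integral at most $14\delta_v$ over all levels. Indeed,
an edge $e$ is used by a step only when $\tau<y_e$. If $v$ is bad, the integral is
thus at most $w_v+6w_v\le14\delta_v$. If $v$ is good, then $v$ and each of its six own
edges contribute at most $\delta_v$, and the other edges contribute at most
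$6\delta_v$ in total. The second inequality in~\eqref{eq:two} therefore follows by
integration from this claim:
\begin{quote}
At each level $\tau$, the vertices with $w_v>\tau$ have total gain at most $m^2$ times
the number of faults.
\end{quote}

\noindent\emph{Proof of the claim.}
A non-blank vertex that is not sound is a fault and has gain at most $2m-1\le m^2$.
From each sound vertex with $\lambda=\bot$, take steps in direction $(1,0)$ until
$\rho=\bot$ or a step fails. The sound vertices visited form a \emph{row}. It is
\emph{complete} in the first case and \emph{broken} in the second. By R1 and
injectivity, rows are finite and disjoint, and each row has a single phase. Sound
vertices outside the rows have gain at most $0$. A row of length $\ell$ has gain
$2m+1-2\ell$ in phase \textsf{input}, an additional $1-m^2$ in phase \textsf{start},
and gain $0$ in the other phases. We charge a broken row to the fault that ends it.

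Let $z_0,\dots,z_t$ be a complete row whose phase is not \textsf{last}. By R2 and R3
its steps in directions $(0,1)$ and $(1,1)$ end at non-blank vertices. Suppose that
they all succeed. The $(1,1)$-neighbour of $z_{j-1}$ is adjacent to $z_j$, so by its
name it is the $(0,1)$-neighbour of $z_j$. The $(0,1)$-neighbour and the
$(1,1)$-neighbour of each $z_j$ are adjacent as well. By R2 and R3 these neighbours
form a complete row that is longer by one, the \emph{successor}. Its phase may follow
the old phase. If it is \textsf{run} or \textsf{last}, then the new word of values is
the image of the old word under $F$. Different rows have different successors, so the
complete rows are partitioned into maximal chains.

The numbers $2m+1-2\ell$ are positive for $\ell\le m$, with sum $m^2$, and negative for
$\ell>m$. So every chain has gain at most $m^2$. If the final row of a chain is not in
phase \textsf{last}, one of its upward steps is a fault, and we charge the chain to
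that fault. No fault is charged twice.

Finally, consider a chain that ends in phase \textsf{last}. If it has no row in phase
\textsf{start}, its gain is $0$. Otherwise that row has some length $n$, and the rest
of the chain shows that $n\in K$. Hence $n\ne m$. The sum of $2m+1-2\ell$ over an
interval ending at $n$ is then at most $m^2-1$, so the chain has gain at most $0$.
\qed
\end{proof}

\section{Concluding Remarks}
On three elements planarity makes no \minsol\ problem easier, while on some larger
domain it is undecidable when it does. Two questions remain open.

The domain in Theorem~\ref{thm:undec} is very large, and we have not determined the
least size at which Theorem~\ref{thm:three} fails. In particular, we do not know the
answer for four elements.

Theorem~\ref{thm:undec} also leaves room for a dichotomy with an undecidable boundary.
We have neither proved nor refuted that every planar \minsol\ problem is in PO or
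NP-hard.

\appendix
\section{Proof of Theorem~\ref{thm:three}}\label{s:three}
We keep the assumption and the preprocessing of Sect.~\ref{s:dom}. If $|D|\le2$, then
either $E=D$ and Lemma~\ref{lem:lists} applies, or $E$ is a singleton and
Proposition~\ref{prop:dom} applies. So let $|D|=3$. By Proposition~\ref{prop:dom} three
cases remain. For a binary relation $S$ we write $S(x)=\{y:(x,y)\in S\}$.

\subsection{$E$ Is Not Definable}
Let $D=\{a,b,c\}$ with $\nu(a)<\nu(b)<\nu(c)$. Here $E=\{a,z\}$ for some $z\ne a$. Any
finite unary $g\in\Pi$ with $g(a)=g(z)$ is constant, as otherwise it defines $E$ or
exposes the third element. Some positive combination of $\nu$ and a function exposing
$z$ is of this kind. Hence $-\nu\in\Pi$ and $z=c$. By adding a suitable multiple of
$\pm\nu$ we now see that \emph{every finite unary member of $\Pi$ has the form
$\alpha\nu+\beta$}. Every definable pair is soft.

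Suppose that $\{b\}$ is not definable. The $\nu$-least and the $\nu$-greatest element
of a definable set are exposed, so $D$ is the only definable set containing $b$. Given
a tuple of a relation in $\Pi$, pin its entries $a$ and $c$ and identify its entries
$b$. The resulting definable set contains $b$, so it is $D$. Thus the maps
$b\mapsto a$ and $b\mapsto c$ that fix $a$ and $c$ preserve all relations in $\Pi$.
Since finite valuations are affine in $\nu$, one of the two maps does not increase the
measure of a given solution. Restricting all variables to $\{a,c\}$ therefore changes
no optimum, even when $-\nu$ is added to the language. So the restricted language is
not NP-hard in the plane, and it is tractable by Theorem~\ref{thm:fz}.

Now let all singletons be definable, and let $\sigma$ be the transposition of $a$
and~$c$.
\begin{lemma}
Let $R\in\Pi$ be a relation with $\pr_1R=D$. Then $R=D\times R'$ for some $R'$, or
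there is $j\ne1$ such that $x_1=x_j$ holds on $R$ or $x_1=\sigma(x_j)$ holds on $R$.
\end{lemma}
\begin{proof}
First let $R$ be binary. With respect to $a<b<c$, put $l(x)=\min R(x)$ and
$h(x)=\max R(x)$. The functions $\nu\circ l$ and $-\nu\circ h$ are in $\Pi$, so each of
$l,h$ is a constant, the identity or $\sigma$. If both are constant, then $R$ is a
product, because $\{a,c\}$ is not definable. If both are bijections, then $l\le h$
gives $l=h$, and we are done. If only $l$ is a bijection, then $h=c$ and
$R(b)=\{b,c\}$ is definable. Restricting the second coordinate to $\{b,c\}$ keeps the
first projection and makes $l$ two-valued, which is impossible. The case where only
$h$ is a bijection is symmetric.

For larger arity we use induction. Write the tuples as $(x,u,y)$, with $y$ the last
coordinate. By induction we may assume that projecting $y$ away gives a product
$D\times R''$. For each $u\in R''$ the relation $R_u(x,y)$ obtained by pinning $u$ is
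then a product or one of the two bijections. If all $R_u$ are products, or all are the
same bijection, we are done. If $R_u$ is a product and $R_{u'}$ is a bijection, pin $y$
to a value in $\pr_2R_u$. In the resulting relation $u$ admits every $x$ while $u'$
admits exactly one, contrary to the induction hypothesis. If all $R_u$ are bijections
and both kinds occur, then pinning $y$ to $a$ defines $\{a,c\}$, a contradiction. \qed
\end{proof}
The lemma holds equally for any other coordinate. The variables with $D_v=D$ are
therefore constrained only by equations $x=y$ and $x=\sigma(y)$ among themselves. Each
of their components has at most three solutions. The rest of the instance is solved by
Lemma~\ref{lem:lists}.

\subsection{$E=D$ and Every Pair Is Definable}
All subsets of $D$ are definable and all pairs are soft. Every relation in $\Pi$ is
determined by its binary projections. Otherwise some projection $R$, of arity at least
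three, omits a tuple $p$ whose proper projections all extend to tuples of $R$. Pinning
all but three coordinates according to $p$ contradicts Lemma~\ref{lem:pairs}.

We now use the interpolation argument of Baker and Pixley~\cite{bp}. Let $f$ be a
partial $k$-ary operation with nonempty domain that preserves the binary relations in
$\Pi$, and let $t\in D^k$ lie outside its domain. For each $s$ in the domain, let $R_s$
be the least binary relation in $\Pi$ containing $(s_1,t_1),\dots,(s_k,t_k)$. The star
$\exists x\bigwedge_sR_s(y_s,x)$ is in $\Pi$. Its binary projections contain the pairs
$(f(s),f(s'))$, so it contains $(f(s))_s$. A witness $x$ is an entry of $t$, and
setting $f(t)=x$ still preserves all binary relations. Hence $f$ extends to a
polymorphism of all relations in $\Pi$.

We apply this to the following partial operations, each defined also on constant
tuples.
\begin{itemize}
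\item The majority operation on triples with a repeated entry preserves every binary
relation. So the CSP over $\Gamma$ with all unary relations is in P~\cite{jcc}.
\item Between two non-symmetric pairs $\Pi$ contains at most one bijection. We can
therefore order these pairs so that all such bijections are increasing. By
Lemma~\ref{lem:pairs}, $\min$ and $\max$ on these pairs preserve the binary relations
in $\Pi$. Their extensions $f_1,f_2$ preserve $\ne$ on symmetric pairs, so they are
projections there.
\item By Lemma~\ref{lem:pairs}, a relation in $\Pi$ between symmetric pairs is a
product or a bijection. So the arithmetical operation on the symmetric pairs extends
to a polymorphism.
\end{itemize}
The problem is in PO by Theorem~\ref{thm:easy}(2).

\subsection{$E=D$ and Some Pair Is Not Definable}
Write $D=\{-1,0,1\}$, where $\{-1,1\}$ is not definable. We normalise finite unary
functions by $g(0)=0$. Then
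\begin{equation}\label{eq:F}
\text{no nonzero finite $g\in\Pi$ has both $g(-1)\le0$ and $g(1)\le0$.}
\end{equation}
Indeed, suppose that $g(1)\le g(-1)\le0$ and $g(1)<0$. Adding a multiple of a function
that exposes $-1$ makes the values at $\pm1$ equal and negative, which defines
$\{-1,1\}$.

By \eqref{eq:F}, a function that exposes $1$ is strictly decreasing, and one that
exposes $-1$ is strictly increasing. Combining each with a function that exposes $0$
defines $\{0,1\}$ and $\{-1,0\}$. We call these two soft pairs \emph{edges}. The
definable sets are exactly the intervals of $D$.

\begin{lemma}\label{lem:binary}
Let $S\in\Pi$ be a binary relation.
\begin{enumerate}
\item Let $\pr_1S=D$, let $s=\pm1$, and let $\{p,q\}$ be an edge. Suppose that $S$
contains $(s,p)$ and $(0,q)$ but not $(0,p)$. Then $q=0$, $(-s,-p)\in S$, and
$py\le sx$ for all $(x,y)\in S$.
\item If $S$ restricts to a bijection between two edges, then $S$ is a bijection
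between its projections.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take a strictly monotone finite $g\in\Pi$ with $g(p)<g(q)$, and let
$g'(x)=\min_{y\in S(x)}g(y)$. The interval $S(0)$ contains $q$ but not $p$. Hence
$g'(0)=g(q)>g'(s)$, and \eqref{eq:F} gives $g'(-s)>g(q)$. This means that $q=0$ and
$S(-s)=\{-p\}$. The inequality follows, since $p\notin S(0)$.

2. This is clear if both projections are edges. Otherwise we may assume that
$\pr_1S=D$. Part~1 gives $py\le sx$ and $\pr_2S=D$. Applied to the converse of $S$, it
gives $sx\le py$. \qed
\end{proof}

Let $R\in\Pi$ be a nonempty relation with projections $B_i$. A \emph{gap} of $R$ is a
maximal product of nonempty intervals $I_i\subseteq B_i$ that is disjoint from $R$.
Coordinate $i$ is \emph{active} if $I_i\ne B_i$. Clearly $R$ is $\prod_iB_i$ with its
gaps removed, and every gap has at least two active coordinates.

It is impossible that $I_i=\{0\}$ and $B_i=D$, since restricting the other coordinates
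to their intervals would then define $\{-1,1\}$. So an active coordinate has a unique
edge $\{p_i,q_i\}$ with $p_i\in I_i$ and $q_i\in B_i\setminus I_i$. By maximality there
is $t^i\in R$ with $t^i_i=q_i$ and $t^i_k\in I_k$ for all $k\ne i$.

\begin{lemma}\label{lem:gaps}
Every gap has exactly two active coordinates $i,j$. The relation $\pr_{i,j}R$ contains
the bijection $\{(p_i,q_j),(q_i,p_j)\}$, and this bijection is in $\Pi$.
\end{lemma}
\begin{proof}
For active $i\ne j$, enlarge the gap by $q_i$ and $q_j$ in these two coordinates,
intersect it with $R$, and project onto $i,j$. The result $S_{ij}\in\Pi$ is disjoint
from $I_i\times I_j$. By $t^i$ and $t^j$, its first projection is an interval that
contains $q_i$ and meets $I_i$. So it contains $p_i$, and hence $(p_i,q_j)\in S_{ij}$.
Likewise $(q_i,p_j)\in S_{ij}$. By Lemma~\ref{lem:pairs} the bijection is in $\Pi$.

Suppose that there are three active coordinates. Their three bijections compose to
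$\ne$, so their edges are symmetric. By Lemmas~\ref{lem:pairs}(1)
and~\ref{lem:binary}(2) each $S_{ij}$ is then a bijection, which gives $t^i_j=p_j$.
Restrict all other coordinates to their intervals and project them away. The resulting
relation contradicts Lemma~\ref{lem:pairs}(2). \qed
\end{proof}

We may thus replace every constraint by its binary projections $S\in\Pi$. If a gap of
$S$ involves a symmetric edge, then $S$ is a bijection, again by
Lemmas~\ref{lem:pairs}(1) and~\ref{lem:binary}(2). Let $T=\{(0,0),(1,-1)\}$.

\begin{enumerate}
\item \emph{$T\notin\Pi$.} The variables whose domain is a symmetric edge are
constrained only by bijections among themselves, and we solve for them separately. The
only bijection of $D$ in $\Pi$ is the identity, because it must map edges to edges.
Every bijection in $\Pi$ between non-symmetric edges is increasing. By
Lemma~\ref{lem:gaps}, a gap on such edges is therefore the product of an initial and a
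final interval. So $\min$ and $\max$ preserve all remaining constraints, and
Theorem~\ref{thm:easy}(1) applies.

\item \emph{$T\in\Pi$ and the edges are symmetric.} Every nontrivial constraint is a
bijection, so each component of the instance has at most three solutions.

\item \emph{$T\in\Pi$ and the edges are not symmetric.} Now every bijection in $\Pi$
between edges fixes $0$. By Lemma~\ref{lem:gaps}, up to the order of the coordinates,
each gap has the form ``$x\ne s$ and $y=p$'' with $s,p\in\{-1,1\}$. The inequality
$py\le sx$ excludes this gap. It also holds on $S$: trivially if $x$ has domain
$\{0,s\}$, and by Lemma~\ref{lem:binary}(1) if $x$ has domain $D$. So the instance is a
system of such inequalities, with interval domains.

We use the operations of skew bisubmodularity~\cite{hkp}. Let $x\sqcap x'$ be
$(x+x')/2$ rounded towards zero, and let $x\sqcup x'$ be the sign of $x+x'$. Let
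$\sqcup_1$ agree with $\sqcup$, except that it maps $(1,-1)$ and $(-1,1)$ to $1$. All
three operations preserve intervals, and $\sqcap$ is a semilattice operation. Both
$\sqcap$ and $\sqcup$ are odd and monotone, so they preserve every inequality. If all
finite $g\in\Delta$ satisfy $g(-1)+g(1)\ge0$, then the uniform distribution on
$\sqcap,\sqcup$ is a fractional polymorphism of the system, and we are done.

Otherwise, by symmetry and \eqref{eq:F}, some finite $g_0\in\Delta$ has $g_0(1)<0$ and
$\beta=g_0(-1)/|g_0(1)|\in(0,1)$. Choose $g_0$ with $\beta$ least. Then
\begin{equation}\label{eq:skew}
g(-1)+\beta g(1)\ge0\quad\text{for all finite }g\in\Delta.
\end{equation}
If $g(1)<0$, this holds by the choice of $\beta$. If $g(-1)<0$, then $g(1)>0$, and it
follows from \eqref{eq:F} applied to $g/g(1)+g_0/|g_0(1)|$. In the remaining case it is
trivial.

The operation $\sqcup_1$ preserves $x\le y$ and $x+y\ge0$. It also preserves
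$py\le sx$ whenever $x$ has domain $\{0,s\}$. The only other possibility is
$x+y\le0$ where $x$ has domain $D$. This does not occur. The relation $S$ would
contain $(1,-1)$ and $(-1,1)$ by Lemma~\ref{lem:binary}(1), and minimising
$g_0(x)+g_0(y)$ over $S$ would define $\{-1,1\}$.

By \eqref{eq:skew}, the distribution that gives $\sqcap$, $\sqcup$ and $\sqcup_1$ the
probabilities $\frac12$, $\frac\beta2$ and $\frac{1-\beta}2$ is thus a fractional
polymorphism of the system. Theorem~\ref{thm:easy}(1) applies.
\end{enumerate}
This completes the proof of Theorem~\ref{thm:three}.

\end{document}
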